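# Transducer-based Rewriting Games Revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a context-free game, one player selects subtrees of a document and the other replaces them. Schuster (MFCS 2016) classified the complexity of these games when replacements are produced by nested word transducers. We give short proofs of this classification, with one necessary correction. Its most demanding entry, 2-EXPTIME-completeness of replay-free games, is false as stated: the problem is undecidable. We prove 2-EXPTIME-completeness under a restriction on ε-transitions, and we prove the other eleven entries in full.

## 1 Introduction

**Scientific context.** Active XML documents contain calls to external services [1]. Context-free games [7, 12] model the task of invoking these services so that the document ends up in a given schema. Juliet chooses the calls and Romeo chooses the answers. Schuster [11] made answers depend on the parameters of a call by means of *nested word transducers* (NWT). He classified the resulting games by the type of transducer and by the amount of *replay*, that is, of further calls inside answers.

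**Contributions.** The main result of [11] is the classification in Table 1. Its hardest part, Theorem 15 there, asserts that replay-free games with general NWT are 2-EXPTIME-complete. (We use the numbering of the arXiv version.) We do not prove that assertion, because it is false under the definitions of [11]. We show the following.

- These games are undecidable, even on a fixed input with three nodes (Theorem 4).
- They are 2-EXPTIME-complete if the transducer has bounded *ε-height* (Theorem 5).
- All other entries hold as stated (Theorems 4, 6 and 7).

| | No replay | Bounded | Unbounded |
|---|---|---|---|
| NWT | **undecidable** (\*) | undecidable | undecidable |
| ε-free NWT | co-NEXPTIME | non-elementary | undecidable |
| Relabelling | PSPACE | PSPACE | EXPTIME |
| Functional relabelling | NP | NP | PSPACE |

*Table 1. The corrected classification. Named classes indicate completeness. The entry (\*) is given as 2-EXPTIME in [11].*

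Two changes shorten the proofs. First, we compute Romeo's winning positions backwards, using a single lemma on inverse images. This replaces normal forms, elimination of deletions, composition, type checking and the parallel simulation of exponentially many runs. Second, we derive lower bounds from queue machines instead of tilings. A queue has no line ends, so separators, error tiles and special columns disappear, and one lemma serves three reductions.

No result of [11] is used. We do not revisit its supplementary results on Call width and write-once games.

**Related Work.** Several devices come from [11]: numbering the function nodes, selecting a residue class by repeated halving, growing paths by replay, and the encodings of Turing machines and formulas in games. Computing inverse images of regular languages is the inverse type inference method from XML type checking [6]. Regular winning sets for games on flat strings appear in [7]. Our counterexample adapts the classical proof that disjointness of context-free languages is undecidable [3]. Simulating a tape by a queue is folklore. NWT descend from visibly pushdown transducers [10], and later work on the games treats one-pass strategies [5]. We know of no earlier correction to [11].

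**Organisation.** Section 2 fixes notation and Section 3 treats transducers. Sections 4–6 cover general, ε-free and relabelling transducers, and Section 7 concludes. All proofs are in the appendix.

## 2 Preliminaries

**Nested words.** NW(Σ) is the set of well-nested words over the tags ⟨a⟩ and ⟨/a⟩, for a ∈ Σ. We identify these words with forests, in which roots have depth 0. For a flat word z = z₁…zₘ and a nested word y, put

z[y] = ⟨z₁⟩…⟨zₘ⟩ y ⟨/zₘ⟩…⟨/z₁⟩.

Thus z[] is a path. We write ẑ for the sequence of leaves z₁[]…zₘ[].

**Nested word automata.** An NWA is a nondeterministic finite automaton with a stack. It pushes one symbol at each opening tag and pops one at each closing tag. It accepts in a final state with empty stack. A deterministic NWA is a DNWA. For NWA, union, intersection and membership take polynomial time, and complementation takes time 2^poly [2]. Silent moves that leave the stack alone can be removed in polynomial time by transitive closure.

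**Context-free games.** A game consists of an alphabet Σ, function symbols Γ ⊆ Σ, a transducer R and a non-empty target language T, given by a DNWA. A focus moves through the current word from left to right. At each tag Juliet may play *Read*, which advances the focus. At a tag ⟨/f⟩ with f ∈ Γ she may instead play *Call*. Romeo then replaces the subtree u ending there by a *reply* from R(u), and the focus moves to the start of the reply. He wins if R(u) is empty. Juliet wins exactly the finite plays that reach the end of a word in T.

**Strategies.** Tags of the input have level 0. A reply to a call at level i consists of tags of level i+1. With *Call depth* d, Juliet may call only tags of level less than d. Replay-free games have d = 1. Bounded replay means that d is fixed, with d ≥ 2 in Table 1.

**Algorithmic problems.** JWin asks whether Juliet has a winning strategy in a given game on a given word. We use the following facts.

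- AP = PSPACE, APSPACE = EXPTIME and AEXPSPACE = 2-EXPTIME [4].
- Unsolvability of Post's correspondence problem is not recursively enumerable [9].
- For formulas in conjunctive normal form, satisfiability is NP-complete and quantified satisfiability is PSPACE-complete [8].
- NPSPACE = PSPACE, and the time hierarchy theorem [8].

## 3 Nested Word Transducers

The following is the model of [11], with the semantics of its Definition A.7.

**Definition 1.** An NWT is an NWA whose transitions output strings of tags. It may also have opening and closing transitions for two extra tags ⟨ε⟩ and ⟨/ε⟩, and internal transitions, which read a mark ε, leave the stack alone and output a nested word. Three conditions are imposed.

1. Transitions for ε-tags use their own stack symbols, called *ε-states*.
2. If an opening and a closing transition have the same label and stack symbol, and output u and v respectively, then uv is well nested.
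3. A non-empty output of an opening (closing) transition contains an unmatched opening (closing) tag.

An *extension* of w is obtained by inserting ε-tags and ε-marks so that the tags remain well nested. R(w) is the set of outputs of accepting runs of R on extensions of w.

An NWT is *ε-free* if all its transitions read input tags. It is a *relabelling* if, in addition, each transition outputs exactly one tag. It is *functional* if |R(w)| = 1 for all w, and *non-deleting* if all opening and closing transitions have non-empty output.

A matching pair of ε-tags may enclose input nodes. The following parameter limits this.

**Definition 2.** An NWT has *ε-height at most c* if, in every accepting run, each opening input tag is read with at most c consecutive ε-states on top of the stack.

Height 0 already includes all ε-free NWT, and it allows arbitrarily large trees to be inserted between input tags. By condition 3, a non-deleting NWT whose outputs have at most c levels has ε-height at most c.

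Write S⁻¹(L) = {w : S(w) ∩ L ≠ ∅}.

**Lemma 3.** *Let A be an NWA. Let S be an NWT of ε-height at most c whose transitions output at most ℓ ≥ 1 tags each. Given S, A and c, an NWA for S⁻¹(L(A)) can be computed in time (|S|+|A|)^O(ℓ(c+1)).*

## 4 Games with general NWT replacement

Without a bound on ε-height, a transducer can run a pushdown automaton along a sequence of leaves. Juliet can then challenge a word supplied by Romeo with either of two such automata.

**Theorem 4.** *For games with NWT, JWin is not recursively enumerable, for every Call depth d ≥ 1 and for unbounded replay. This holds for a fixed input word and for non-deleting transducers that have a reply to every word and output at most one tag per transition.*

The upper bound in [11] fails in Proposition A.10, which merges independent runs on the same input into one run with one stack. This is impossible for runs on

⟨ε⟩ t₁ t₂ ⟨/ε⟩ t₃ and t₁ ⟨ε⟩ t₂ t₃ ⟨/ε⟩,

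where t₁, t₂, t₃ are input trees, because the two ε-pairs cross. Bounding the ε-height restores the claimed complexity.

**Theorem 5.** *For replay-free games with NWT of ε-height at most c, JWin is 2-EXPTIME-complete. The upper bound holds when c is part of the input in unary. The lower bound holds for c = 0.*

For the lower bound, Romeo writes down a computation tree of a machine with a queue of length 2ⁿ, and Juliet inspects one residue class of depths modulo 2ⁿ. For the upper bound, we apply Lemma 3 to each function node of the input, from last to first.

## 5 Games with ε-free NWT replacement

Without ε-transitions, Romeo cannot write a long computation in one move. We therefore grow a long path first and let him label it.

**Theorem 6.** *For games with ε-free NWT, JWin is*

- *(a) undecidable with unbounded replay;*
- *(b) decidable, but not in elementary time, for each Call depth d ≥ 2;*
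- *(c) co-NEXPTIME-complete without replay.*

## 6 Games with relabelling replacement

Relabellings preserve length, so direct simulation of the play gives optimal algorithms.

**Theorem 7.** *For games with relabellings, JWin is EXPTIME-complete with unbounded replay and PSPACE-complete for each Call depth d ≥ 1. For functional relabellings, it is PSPACE-complete and NP-complete, respectively.*

## 7 Conclusion

The classification of [11] stands except for one entry. There, ε-transitions around input nodes make the problem undecidable, and bounding their height gives exactly the complexity originally claimed. It would be interesting to find larger natural classes of NWT whose inverse images remain regular.

## A Appendix

### Additional preliminaries

Our transducers record on the stack what they output at an opening tag, and close it at the matching tag. This ensures conditions 2 and 3 of Definition 1.

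**Queue machines.** A queue machine has an alphabet Δ with a blank □, an initial state q₀, and rules

q → (a₁,b₁,q₁)…(aₘ,bₘ,qₘ), with m ≥ 0.

Accepting configurations are defined inductively. A configuration (q,x) is accepting if there is a rule for q such that, for every i, we have x = aᵢx′ and (qᵢ, x′bᵢ) is accepting. Each step removes one symbol and appends one, so the queue keeps its length.

Put Λ = Δ×Δ. A node labelled (a,b) *reads* a and *writes* b. Let the sets F(q) ⊆ NW(Λ) be the least ones such that, for each rule as above,

(a₁,b₁)[y₁]…(aₘ,bₘ)[yₘ] ∈ F(q) whenever yᵢ ∈ F(qᵢ) for all i.

A forest over Λ is *N-consistent* if each node of depth less than N reads □, and every other node reads what its ancestor N levels higher writes. These are exactly the symbols that arrive at the front of a queue initialised to □ᴺ. Hence (q₀,□ᴺ) is accepting if and only if F(q₀) contains an N-consistent forest.

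**Lemma A.1.** *From an alternating one-tape Turing machine Z and an input z, one can construct in polynomial time a queue machine with these properties.*

1. *If Z uses at most N cells on z, then Z accepts z if and only if F(q₀) contains an N-consistent forest.*
2. *If Z is nondeterministic, all forests in F(q₀) are paths. If moreover Z always halts on z in fewer than N steps, the path in (1) can be chosen with at most N² nodes.*
3. *F(q₀) contains a forest with one node, and |Δ| ≥ 2.*

*Proof.* Let Z start on a blank tape, write z first, and move its head at every step. Give it a cyclic tape of N+2 cells. The queue machine keeps the state of Z and a window of two cells in its own state. The window consists of the scanned cell and its right neighbour, and the other N cells form the queue.

One queue step appends the first window cell, possibly overwritten, and removes the front of the queue into the window. This shifts the window one cell to the right, and so simulates a right move. For a left move, mark the overwritten cell, shift until it is the second window cell, and unmark it. This takes N+1 steps.

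For each possible front symbol, an existential state of Z gets one rule per transition. A universal state gets one rule listing the first steps of all its transitions. An accepting state gets the empty rule. This proves (1), and (2) follows from (N−1)(N+1) < N².

For (3), add a rule q₀ → (#,□,q₊), where q₊ has only the empty rule and # is a new symbol that is never written. This rule occurs in no consistent forest. ∎

**The sieve.** A *clash* in a forest over Λ is a root that does not read □, or a child that does not read what its parent writes. Let the target consist of the forests over Λ that contain a clash. A polynomial-size DNWA recognises it by remembering what the current parent writes.

Introduce function symbols e and h with the following unique replies, for y ∈ NW(Λ). Deleting a node puts its children in its place.

- The reply to e[y] is y with its roots deleted.
- The reply to h[y], and to he[y], is y with all nodes of odd depth deleted.

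An ε-free NWT of polynomial size computes these replies.

We will extend this game by further function symbols. In each extension, only the arguments we list have replies. Apart from the e in he[y], no listed argument has a function symbol below its root. So if Juliet reads a function node other than e, she loses: either the node survives to the end, or she calls an ancestor and there is no reply. **She must therefore call every function node other than e.**

**Lemma A.2.** *Let y ∈ NW(Λ). Juliet wins on (he)ⁿ[y] if and only if y is not 2ⁿ-consistent.*

*Proof.* For 0 ≤ r < m, let y(r,m) retain just the nodes of y whose depth is r modulo m. Thus y = y(0,1). Consider he[y(r,m)]. Reading e and calling h gives y(r,2m). Calling both gives y(r+m,2m).

So the possible final words are exactly the forests y(r,2ⁿ) with 0 ≤ r < 2ⁿ, and Juliet decides which one arises. By definition, y is 2ⁿ-consistent if and only if none of them contains a clash. ∎

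### Proofs for Section 3

**Lemma 3 (restated).** *An NWA for S⁻¹(L(A)) can be computed in time (|S|+|A|)^O(ℓ(c+1)).*

*Proof.* We first build an automaton C that reads extensions. It runs S and feeds the output to A. Its states are pairs of states of S and A.

- For an opening transition of S with output u, it runs A on u from the empty stack. This leaves a stack γ of length at most ℓ. It pushes γ, paired with the stack symbol of S, as a single symbol.
- For a closing transition with output v, it pops such a pair and runs A on v from stack γ to the empty stack.
- For an internal transition, it runs A on the output from empty stack to empty stack.

For matching transitions, uv is well nested, and so is the output produced between them. Hence A never inspects the stack below γ while reading u or v, and v removes exactly γ. So C accepts precisely the extensions on which S has an accepting run with output in L(A). It is constructed in time (|S|+|A|)^O(ℓ).

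It remains to eliminate the ε-symbols. Let E be the least reflexive and transitive relation on states of C that contains the internal moves and is closed under surrounding by matching ε-transitions. It is computable in time polynomial in |C|. It describes the well-nested runs that read no input.

The required automaton B has states (s,α). Here s is a state of C, and α is a sequence of at most c stack symbols, representing the block of ε-states on top of the stack of C. Initially and on acceptance α is empty. The moves are as follows.

- Silently, B may change s according to E, or simulate an opening or closing ε-transition using α as the stack.
- At an opening input tag, B simulates C, pushes α together with the symbol that C pushes, and empties α.
- At a closing input tag, B requires α to be empty, pops, simulates C and restores the saved sequence.

Every accepting run of B describes an accepting run of C on an extension of its input.

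Conversely, take an accepting run of C. Use E for the internal moves and for the ε-pairs that enclose no input. When any remaining ε-pair is opened, the next input tag is an opening tag inside that pair. The whole current block is still on the stack when this tag is read, so its length is at most c. Thus B can follow the run.

Finally, B has size |C|^O(c+1), and its silent moves leave its stack alone, so they can be removed. ∎

### Proofs for Section 4

**Theorem 4 (restated).** *For games with NWT, JWin is not recursively enumerable, whatever the amount of replay.*

*Proof.* Let φ₁, φ₂ : I\* → {a,b}\* be the morphisms of an instance of Post's correspondence problem, with I disjoint from {a,b}. Put

Kⱼ = { z · reverse(φⱼ(z)) : z ∈ I⁺ }.

The instance is solvable if and only if K₁ ∩ K₂ ≠ ∅.

The labels are those of I ∪ {a,b}, the symbols ⊤ and ⊥, and the function symbols f, e, s. The input is fes[]. The target consists of the words containing neither f nor ⊥. The transducer chooses among three behaviours.

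1. *Default, on any word.* Relabel every function symbol to ⊤, except that an s of positive depth becomes ⊥. Copy all other labels.
2. *On s[].* Output ⊤[x̂] for an arbitrary x ∈ (I ∪ {a,b})\*, using one ε-pair per leaf.
3. *On fe⊤[x̂] with x ∈ K₁, and on f⊤⊤[x̂] with x ∈ K₂.* Output a non-empty word labelled only by ⊥.

To implement (3), determine j from the second tag and check that x ∈ I⁺{a,b}\*. After each leaf i ∈ I, push the letters of φⱼ(i) by opening ε-transitions. After each leaf a or b, pop that letter by a closing ε-transition. The parent of the leaves can be closed only when all these letters have been popped, so the run accepts exactly when x ∈ Kⱼ. All ε-tags lie between leaves, so the extension is well nested. Every opening transition outputs ⟨⊥⟩ and every closing transition outputs ⟨/⊥⟩.

The transducer has the properties required in the theorem. No reply contains a function symbol, so replay is irrelevant.

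Juliet must call f. She must also call s, since otherwise Romeo's default replies create a ⊥ and preserve it. So Romeo chooses x. Juliet then selects j = 1 by reading e, or j = 2 by calling it, and calls f. Romeo has a reply outside the target exactly if x ∈ Kⱼ. Hence Juliet wins if and only if K₁ ∩ K₂ = ∅. ∎

*Remark.* Restrict (1) to words with at most four levels, and let the ε-transitions in (3) output nothing. The reduction still works, and all replies have at most four levels. So the EXPSPACE bound for depth-bounded transducers [11, Theorem 17] also fails if ε-pairs without output are allowed.

**Theorem 5 (restated).** *For replay-free games with NWT of ε-height at most c, JWin is 2-EXPTIME-complete.*

*Proof. Lower bound.* Let Z be an alternating machine that uses at most 2ⁿ cells on input z, with n polynomial in |z|. Take the queue machine of Lemma A.1. Extend the sieve by a function symbol s whose replies to s[] are the forests in F(q₀).

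To generate these, the transducer reads ⟨s⟩ and enters q₀. For each rule ρ = q → (a₁,b₁,q₁)…(aₘ,bₘ,qₘ), it has

- internal transitions from q to (ρ,0) and from (ρ,m) to a state *done*;
- opening ε-transitions from (ρ,i−1) to qᵢ, which push (ρ,i) and output ⟨(aᵢ,bᵢ)⟩;
- closing ε-transitions from *done* to (ρ,i), which pop (ρ,i) and output ⟨/(aᵢ,bᵢ)⟩.

From *done* it reads ⟨/s⟩ and accepts. All other outputs are empty. Its ε-height is 0.

On (he)ⁿs[], Juliet must call s, and Romeo chooses a forest from the non-empty set F(q₀). By Lemmas A.2 and A.1, she wins if and only if Z does not accept z. Since AEXPSPACE = 2-EXPTIME is closed under complement, hardness follows.

*Upper bound.* Without replay, Juliet makes one decision at each function node of the input, in post-order. Let there be k such nodes. Give the j-th one a new parent with a fresh label j, and call the resulting word w₀.

Let Readⱼ be the transducer that deletes the tags labelled j and copies everything else. Let Callⱼ do the same, except that it runs R on the tree between those tags. Both have polynomial size and ε-height at most c. When decision j is due, all markers inside marker j have been removed. So these transducers describe exactly the outcomes of Juliet's two options.

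Let Stuckⱼ be the set of words on which Callⱼ has no output. Define

Lₖ = NW(Σ) ∖ T,

Lⱼ₋₁ = Readⱼ⁻¹(Lⱼ) ∩ (Callⱼ⁻¹(Lⱼ) ∪ Stuckⱼ).

Romeo wins before decision j exactly if he wins after a Read, and after a Call has either a winning reply or no reply. By downward induction, a word reached after j decisions is therefore winning for Romeo exactly if it lies in Lⱼ. It suffices to test whether w₀ ∈ L₀.

Let n be the size of the instance, including c in unary. The exponent in Lemma 3 is then polynomial in n. Apply that lemma to Callⱼ and the set of all nested words, and complement the result. This yields an NWA for Stuckⱼ. Choose a common bound m = 2^(2^poly(n)) on the construction time of these automata, the automaton for Lₖ and the transducers.

Suppose Lⱼ has an NWA of size at most t, where t ≥ m. Two applications of Lemma 3, a union and an intersection produce one for Lⱼ₋₁ in time t^p(n), for a fixed polynomial p. So we obtain an NWA for L₀ in time m^(p(n)^k), up to a factor k+1. As k ≤ n, this is doubly exponential, and so is the final membership test. ∎

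### Proofs for Section 5

The following game is also used for Theorem 7.

**Lemma A.3.** *Acceptance of an alternating Turing machine on a tape of given length, written in unary, reduces in polynomial time to JWin with relabellings and unbounded replay. For deterministic machines, the relabelling is functional.*

*Proof.* Assume every non-halting configuration has two successors, which coincide for deterministic machines. Encode a configuration as a word x with the state attached to the scanned cell. The game has function symbols f and e, and starts on f[e[] x̂] with x initial.

A call of the flag e[] changes it to e′[], where e′ is not a function symbol. A call of f replaces x by a successor and resets the flag to e. The flag selects the successor in existential states, and Romeo selects it in universal states. All other arguments, including halting configurations, are copied.

The transducer guesses at the outset which case applies, together with the flag and the three cells around the head. It verifies this guess while reading. Exactly one guess is correct, so it is functional when the machine is deterministic.

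The target asks for an accepting state. After each call of f, the focus returns to the start of the word. Since infinite plays are lost by Juliet, she wins exactly if the machine accepts. ∎

**Theorem 6 (restated).** *With ε-free NWT, JWin is (a) undecidable with unbounded replay, (b) decidable but non-elementary for Call depth d ≥ 2, and (c) co-NEXPTIME-complete without replay.*

*Proof of (a).* Use the game of Lemma A.3 for a deterministic machine with a one-way infinite tape. Start with one spare blank cell, and let each simulated step append another blank leaf while reading ⟨/f⟩. This reduces the halting problem to JWin.

*Proof of (c).* Let Z be a nondeterministic machine that always halts on z in fewer than 2ⁿ steps. Take the queue machine of Lemma A.1. Extend the sieve by ordinary labels • and ∘ and function symbols t and g.

- The reply to tx[], for x ∈ {•,∘}⁺, is the path x with every letter repeated four times.
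- The replies to g∘ʲ[], for j ≥ 1, are the paths in F(q₀) with at most j nodes.

Both rules are ε-free. For g, the transducer follows the rules of the queue machine while relabelling nodes. On choosing an empty rule, it deletes the rest of the path. Put

Wₙ = (he)ⁿ g tⁿ ∘[].

Juliet's forced calls of t produce a path with 4ⁿ nodes. Her forced call of g lets Romeo choose a member of F(q₀) with at most 4ⁿ nodes, and at least one exists. By Lemmas A.1 and A.2,

(†) Juliet wins on Wₙ if and only if Z does not accept z.

Every play on Wₙ is replay-free, since no reply contains a function symbol. Taking n polynomial in |z| proves co-NEXPTIME-hardness.

For the upper bound, let the input w have k function nodes, and let ℓ ≥ 1 bound the output length of a transition. Every reachable word has length at most ℓᵏ|w|. A strategy for Romeo is thus a binary decision tree of depth at most k, with a run of R at each call. Guess this exponential-size object and check that no branch ends in T. A claim that a call has no reply is checked by an NWA membership test, ignoring the outputs of R. So the complement of JWin is in NEXPTIME.

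*Proof of (b).* Add two more function symbols to the game in (c), with these replies for i, j ≥ 1:

- next •ⁱ∘ʲ[] ↦ tⁱ•∘[];
- go •ⁱ∘ʲ[] ↦ (he)ⁱ g tʲ ∘[].

Each rule replaces every letter of a path by at most three letters, depending on whether it is the first or last of its kind. Both are therefore ε-free.

Calling *next* on •ᵐ∘ᵐ[], followed by the forced calls of t in the reply, gives •ᵐ′∘ᵐ′[] with m′ = 4ᵐ. Put n₀ = n and nᵢ₊₁ = 4^(nᵢ). On the input

go nextᵏ •ⁿ∘ⁿ[],

Juliet is consequently forced to reach Wₘ with m = nₖ, and to continue there. Only replies to *next* and *go* contain function symbols, and these two symbols are called at level 0. So the game is the same for every Call depth d ≥ 2.

The queue machine does not depend on the queue length. Hence, by (†), the complement of every language decidable in elementary time reduces to JWin in polynomial time, using a suitable fixed k. The time hierarchy theorem now excludes an elementary algorithm.

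For decidability, count the tags at or to the right of the focus, separately for levels 0,…,d. Each Read, and each Call with its reply, decreases this vector lexicographically. So all plays are finite. Every call has a finite, computable set of replies. By König's lemma the game tree is finite, and it can be searched exhaustively. ∎

### Proofs for Section 6

**Theorem 7 (restated).** *With relabellings, JWin is EXPTIME-complete for unbounded replay and PSPACE-complete for fixed Call depth. With functional relabellings, it is PSPACE-complete and NP-complete, respectively.*

*Proof. Lower bounds.* For unbounded replay, apply Lemma A.3 to machines using polynomial space.

For fixed Call depth, take a formula Q₁x₁…Qₙxₙ (C₁ ∧ … ∧ Cₘ) with clauses Cⱼ. Use function symbols e, f₁,…,fₙ and the input

fₙe…f₁e[C₁[]…Cₘ[]].

The target consists of the words without clause labels. The replies are as follows.

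- A call of e relabels the root to e′ and all other non-clause nodes to ⊤.
- A call of fᵢ assigns a value to xᵢ. Romeo chooses it if Qᵢ = ∀. Otherwise it is true exactly if the second tag of the argument is ⟨e′⟩. The call relabels to ⊤ all non-clause nodes and all clauses satisfied by this value.

No reply contains a function symbol, so the Call depth is irrelevant.

If the formula is true, Juliet calls every fᵢ and follows a winning existential strategy. At universal variables she attributes to Romeo any value consistent with his reply. If the formula is false, Romeo follows a winning universal strategy. He regards skipped existential variables as false and skipped universal variables as set by that strategy. Some clause is then falsified and never relabelled. This proves PSPACE-hardness.

If all quantifiers are existential, the relabelling is one deterministic pass governed by the first two tags. Apply that pass to all words beginning with a function symbol, and copy the others. The relabelling is then functional, which proves NP-hardness.

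*Upper bounds.* The current word always has the input length n. An alternating machine simulates the play in polynomial space. It chooses Juliet's moves existentially. At a call, it checks in polynomial time that a reply exists and then chooses an accepting run of R universally. This gives APSPACE = EXPTIME.

With Call depth d, at most nⁱ⁺¹ tags of level i ever arise, and each move consumes a tag. So plays have O(nᵈ⁺¹) moves, which gives AP = PSPACE.

For functional R, the unique reply can be guessed existentially. The two bounds then become NPSPACE = PSPACE and NP. ∎
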